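\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\title{Orderable binary matroids:\\ series extensions, minors, and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matroid is orderable if its circuits can be given cyclic orderings that agree about which pairs of elements are adjacent. Crenshaw and Oxley determined the non-binary orderable matroids and left the binary case open. We solve the binary problem up to series extension. Call a cocircuit a star if it meets every circuit in at most two elements. We prove that a connected binary matroid has an orderable series extension if and only if its stars connect each of its circuits, and that series classes of polynomial size then suffice. It follows that every binary matroid is a minor of an orderable matroid, and that four excluded minors characterize the minors of orderable matroids. We also show that deciding orderability is $\Sigma_2^p$-complete, even for cographic matroids. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, the binary orderable matroids have no efficiently checkable description, either by constructions or by obstructions.
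\end{abstract}

\section{Introduction}
\label{introduction}

Two edges of a cycle in a graph are consecutive exactly when they share a vertex, so whether they are consecutive does not depend on the cycle. Crenshaw and Oxley~\cite{co} asked which matroids have circuits that behave in this way. They answered the question for non-binary matroids. This paper treats the binary matroids.

An \emph{ordering} of a matroid $M$ arranges the elements of each circuit around a polygon. It is \emph{consistent} if two elements that are adjacent in one circuit are adjacent in all circuits containing both, and $M$ is \emph{orderable} if it has a consistent ordering. Graphic matroids are orderable. Recently, Chang and Ruffoni~\cite{cr} used an oriented version of this notion to study Bestvina--Brady groups.

Our matroid terminology is that of~\cite{oxley}. As in~\cite{co}, a \emph{series extension} of $M$ is obtained by replacing each element $e$ by a non-empty set $S_e$ of elements in series. It is \emph{balanced} if the sets $S_e$ all have the same size. A \emph{parallel-path addition} takes a non-empty subset $P$ of a series class, contracts all but one element $t$ of $P$, adds an element $t'$ in parallel to $t$, and replaces each of $t$ and $t'$ by $|P|$ elements in series. The following is~\cite[Theorem 2]{co}.

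\begin{theorem}[Crenshaw and Oxley]
\label{nonbinary}
The connected non-binary orderable matroids are the matroids that can be built from some $U_{2,m}$ with $m\geq 4$ by balanced series extensions and parallel-path additions.
\end{theorem}

For binary matroids, Crenshaw and Oxley proved that orderability forces graphicness under additional hypotheses, for instance when the matroid is regular and $4$-connected. They also identified series extensions as a source of difficulty in the general problem: neither $F_7^*$ nor $M^*(K_5)$ is orderable, but both have orderable series extensions~\cite[Examples 15 and 16]{co}. Our main result determines exactly when such an extension exists.

A \emph{star} of a matroid $M$ is a cocircuit that meets every circuit in at most two elements. Examples are the vertex bonds of a $2$-connected graph and the triads of a binary matroid. The \emph{star graph} $\Gamma(M)$ has vertex set $E(M)$, two elements being joined when some star contains both. We call $M$ \emph{star-connected} if every circuit of $M$ induces a connected subgraph of $\Gamma(M)$.

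\begin{theorem}
\label{main}
There is an absolute constant $c$ such that the following are equivalent for every connected binary matroid $M$ with $n\geq 2$ elements:
\begin{enumerate}
\item[(i)] some series extension of $M$ is orderable;
\item[(ii)] every series extension of $M$ in which $|S_e|\geq n^c$ for all $e$ is orderable; and
\item[(iii)] $M$ is star-connected.
\end{enumerate}
\end{theorem}

Thus a simple condition on cocircuits characterizes orderability among the binary matroids whose series classes are all long. The condition holds whenever the triads span the cocycle space, which accounts for $F_7^*$ and $M^*(K_5)$. It fails for $F_7$, which has no stars.

Theorem~\ref{nonbinary} shows that the non-binary orderable matroids are very restricted. In contrast, Theorem~\ref{main} implies that every binary matroid is a contraction of an orderable binary matroid of polynomial size. Combining the two theorems, we identify the smallest minor-closed class containing the orderable matroids. That $U_{3,5}$ and $\mathcal{W}^3$ lie outside this class was shown in~\cite{co}.

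\begin{theorem}
\label{minors}
A matroid is a minor of an orderable matroid if and only if it has no minor isomorphic to $U_{3,5}$, $\mathcal{W}^3$, $U_{2,4}\oplus_2U_{2,4}$, or $U_{2,4}\oplus_2M(K_4)$.
\end{theorem}

It remains to ask for a description of all binary orderable matroids, with no assumption on the series classes. Our last theorem locates this problem at the second level of the polynomial hierarchy.

\begin{theorem}
\label{complexity}
Deciding whether a binary matroid, given by a matrix, is orderable is $\Sigma_2^p$-complete. This remains true for bond matroids of graphs.
\end{theorem}

A binary analogue of Theorem~\ref{nonbinary}, building every orderable matroid in polynomially many efficiently checkable steps, would put this problem in NP. A characterization by efficiently checkable obstructions would put it in coNP. By Theorem~\ref{complexity}, either would imply that $\mathrm{NP}=\mathrm{coNP}$.

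The difficulty in Theorem~\ref{main} is that one graph must induce a single cycle on each of exponentially many circuits. We construct this graph as the wiring diagram of a computation whose input is the circuit. Two ideas are borrowed from complexity theory: Barrington's simulation of Boolean formulas by commutators~\cite{barrington}, and the random-walk argument of Aleliunas, Karp, Lipton, Lov\'asz, and Rackoff~\cite{akllr}. In proving Theorem~\ref{complexity}, we detect disconnected bonds by integer cocycles. This is a discrete counterpart of the classical description of unicoherent spaces by maps to the circle~\cite{eilenberg}.

Section~\ref{prelims} shows that adjacent elements lie in a common star. Theorems~\ref{main}, \ref{minors}, and~\ref{complexity} are proved in Sections~\ref{characterization}, \ref{minorsection}, and~\ref{hardness}, respectively.

\section{Preliminaries}
\label{prelims}

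A matroid is orderable exactly when there is a simple graph on its ground set in which every circuit with at least three elements induces a cycle. Moreover, a matroid is orderable exactly when its components are. We therefore work mainly with connected matroids having at least two elements. The \emph{adjacency graph} of a consistent ordering of such a matroid joins two elements by one edge if they are adjacent in a circuit with at least three elements, and by two edges if they form a circuit. Every circuit induces a cycle in this graph.

By orthogonality, a star meets each circuit in zero or two elements. Conversely, let $D$ be a non-empty set that meets each circuit of a connected binary matroid in zero or two elements. Then $D$ is a disjoint union of cocircuits. If there were two of these, a circuit meeting both would contain four elements of $D$. Hence $D$ is a star. Note also that, in a binary matroid, every cocircuit with at most three elements is a star.

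In a graph, the edges adjacent to a given edge come from its two ends. The next lemma shows that the same holds in every consistent ordering of a binary matroid.

\begin{lemma}
\label{twostars}
Let $L$ be the adjacency graph of a consistent ordering of a connected binary matroid $N$, and let $x\in E(N)$. There are stars $D_1(x)$ and $D_2(x)$ containing $x$, possibly equal, such that, for all $y\neq x$, the number of edges of $L$ joining $x$ and $y$ is the number of indices $i$ with $y\in D_i(x)$.
\end{lemma}

\begin{proof}
Let the \emph{weight} of $y$ be the number of edges joining $x$ and $y$. Every circuit containing $x$ has total weight two. Let $Z$ be the set of elements of $E(N)-x$ of weight zero, and let $N'=N/Z$. Every circuit of $N'$ containing $x$ also has weight two. If $C$ is a circuit of $N$ containing $x$, then $C-Z$ is a union of circuits of $N'$. One of these contains $x$, so it has weight two and equals $C-Z$. As $N$ is connected, it follows that each element of $E(N')-x$ either has weight two and is parallel to $x$ in $N'$, or has weight one and lies in a triangle of $N'$ with $x$ and another element of weight one.

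Represent $N'$ over $GF(2)$. The vectors representing elements of weight one fall into distinct pairs $\{v_i,v_i+x\}$, with $1\leq i\leq s$. We show that $x,v_1,\dots,v_s$ are linearly independent. If not, take a minimal non-empty set $I$ with $\sum_{i\in I}v_i\in\{0,x\}$. Then $|I|\geq 3$. After replacing one $v_i$ by $v_i+x$ if necessary, we may assume that the sum is $x$. This gives a circuit of $N'$ that contains $x$ and has weight $|I|$, a contradiction.

Hence there are linear functionals $\phi_1$ and $\phi_2$ with $\phi_1(x)=\phi_2(x)=1$ such that $\phi_1(v_i)=1$ and $\phi_2(v_i)=0$ for all $i$. Let $D_1$ and $D_2$ be their supports in $E(N')$. These sets meet every circuit of $N$ in an even number of elements, and the weight of each $y\neq x$ is the number of them that contain $y$. A circuit containing $x$ meets both $D_1-x$ and $D_2-x$, and has weight two, so it meets each in exactly one element.

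Now let $C$ be a circuit of $N$ avoiding $x$. Choose a circuit $C_1$ that contains $x$ and meets $C$, with $C_1-C$ minimal. Write $C_1\triangle C$ as a disjoint union of circuits, and let $C_2$ be the one containing $x$. Since $C_2$ is not properly contained in $C_1$, it meets $C$. Thus $C_2-C=C_1-C$. Any other circuit in the union would be properly contained in $C$, so $C=C_1\triangle C_2$. Therefore $|C\cap D_i|\leq 2$, and $D_1$ and $D_2$ are stars.
\end{proof}

Let $N$ be a series extension of a connected matroid $M$. For $X\subseteq E(M)$, write $S(X)$ for $\bigcup_{e\in X}S_e$. The circuits of $N$ are the sets $S(C)$, where $C$ is a circuit of $M$.

\begin{lemma}
\label{seriesstars}
Let $N$ be a series extension of a connected binary matroid $M$. A star of $N$ is either a two-element subset of some $S_e$, or consists of one element of $S_e$ for each $e$ in some star of $M$.
\end{lemma}

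\begin{proof}
Let $D$ be a star of $N$. If $D$ has two elements in $S_e$, then it has no other elements, since every element of $N$ lies in a circuit containing $S_e$. Otherwise, $\{e:D\cap S_e\neq\emptyset\}$ meets every circuit of $M$ in zero or two elements.
\end{proof}

\begin{corollary}
\label{necessity}
If a connected binary matroid $M$ has an orderable series extension, then $M$ is star-connected.
\end{corollary}

\begin{proof}
Let $L$ be the adjacency graph of a consistent ordering of the extension. By the last two lemmas, if $e\neq f$ and $L$ has an edge between $S_e$ and $S_f$, then $ef$ is an edge of $\Gamma(M)$. For each circuit $C$ of $M$, the graph $L[S(C)]$ is connected. Hence so is $\Gamma(M)[C]$.
\end{proof}

\section{A Characterization of Binary Matroids with Orderable Series Extensions}
\label{characterization}

This section completes the proof of Theorem~\ref{main}. We first use stars to build permutations that depend on a circuit. We then show that these permutations can test connectivity, and we use them to splice short cycles together. The construction is given in slightly greater generality than Theorem~\ref{main} requires, because it will be used again in Section~\ref{hardness}.

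Throughout the section, $M$ is a connected binary matroid with $n\geq 2$ elements, and $R$ is a subset of $E(M)$. Let $\Gamma$ be the graph on $R$ in which two elements are joined when they lie in a star of $M$ that is contained in $R$. The \emph{pieces} of a circuit $C$ are the vertex sets of the components of $\Gamma[C\cap R]$. Constants implicit in $O$-notation are absolute.

For each $e$ in $R$, take six \emph{slots} $e^1,\dots,e^6$, which are said to lie \emph{over} $e$. Let $\Omega$ be the set of all slots and, for a circuit $C$, let $\Omega_C$ be the set of slots over elements of $C\cap R$. A \emph{gate} is a subset $\gamma$ of $\Omega\times\Omega$ such that, for every circuit $C$, the relation $\gamma\cap(\Omega_C\times\Omega_C)$ is a permutation of $\Omega_C$. This permutation is the \emph{value} of $\gamma$ on $C$. A \emph{program} is a sequence of gates. Its \emph{length} is the number of gates, and its \emph{value} on $C$ is the product of their values. Permutations are multiplied from left to right.

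Concatenating programs multiplies their values. Reversing both the order of the gates in a program $\Pi$ and the ordered pairs in each gate gives a program $\Pi^{-1}$ with the inverse values. A permutation of $\Omega$ that keeps each slot over the same element is a gate; we call it \emph{local}. Relabelling the slots in a program by a local permutation conjugates its values without changing its length.

\begin{lemma}
\label{swap}
For each edge $ef$ of $\Gamma$, there is a program of length four whose value is the transposition $(e^1\ f^1)$ on circuits containing $\{e,f\}$, and is the identity on all other circuits.
\end{lemma}

\begin{proof}
Let $D$ be a star with $\{e,f\}\subseteq D\subseteq R$. For $s$ in $\{1,2\}$, let $\gamma_s$ consist of the pairs $(g^i,h^i)$, where $g$ and $h$ are distinct elements of $D$ and $i\leq s$, together with the pairs $(p,p)$ for all other slots $p$. Since each circuit meets $D$ in zero or two elements, $\gamma_s$ is a gate, and its values are self-inverse. Obtain $\gamma'$ from $\gamma_2$ by replacing $(e^1,f^1)$ and $(e^2,f^2)$ by $(e^1,f^2)$ and $(e^2,f^1)$. Then $\gamma'$ is also a gate.

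The value of $\gamma'\gamma_2$ is $(e^1\ e^2)$ on circuits containing $\{e,f\}$, and is the identity otherwise. So the corresponding values of $\gamma_1\gamma'\gamma_2\gamma_1$ are $(f^1\ e^2)$ and the identity. Now interchange the labels $e^1$ and $e^2$.
\end{proof}

Given a sequence $\epsilon_1,\dots,\epsilon_m$ of edges of $\Gamma$ and a subset $U$ of $R$, move a token on $U$ as follows. At step $i$, the token crosses $\epsilon_i$ if it is at one end of $\epsilon_i$ and both ends are in $U$. Otherwise it does not move. The next lemma is a variant of the theorem on universal traversal sequences in~\cite{akllr}.

\begin{lemma}
\label{walk}
There is a sequence of at most $3n^5$ edges of $\Gamma$ such that, for every subset $U$ of $R$, a token starting at any element of $U$ visits every vertex of its component of $\Gamma[U]$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $h$ edges. We may assume that $h\geq 1$. Choose $3n^5$ edges independently and uniformly at random. On a component $K$ of $\Gamma[U]$, the token follows an irreducible Markov chain with a symmetric transition matrix. Hence the expected return time to any vertex $g$ is $|K|$. The first step from $g$ goes to a given neighbor $g'$ with probability $1/h$, so the expected time to reach $g$ from $g'$ is at most $hn$. Summing along a path, the expected time to reach one vertex of $K$ from another is at most $hn^2\leq n^4/2$.

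By Markov's inequality, a given vertex of $K$ is visited during a block of $n^4$ steps with probability at least $1/2$, wherever the block starts. It is therefore missed altogether with probability at most $2^{-3n}$. There are at most $2^nn^2<2^{3n}$ choices for $U$, the initial vertex, and the target vertex. So some sequence works for all of them.
\end{proof}

Let $e$ and $f$ be elements of $R$, possibly equal, and let $\cF$ be a family of circuits each containing $e$ and $f$. A program \emph{tests} $\cF$ \emph{at} $(e,f)$ if there are distinct slots $a$, $b$, and $c$, with $a$ over $e$ and with $b$ and $c$ over $f$, such that its value is the $3$-cycle $(a\ b\ c)$ on the members of $\cF$, and is the identity on all other circuits. By relabelling, we can arrange for $(a,b,c)$ to be any such triple. The following is Barrington's commutator argument~\cite{barrington} in our setting.

\begin{lemma}
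\label{boolean}
Suppose that $\cF$ can be tested at $(e,f)$, and $\cG$ at $(g,f)$, by programs of length at most $\ell$. Then $\cF\cap\cG$ and $\cF-\cG$ can be tested at $(e,f)$ by programs of length at most $6\ell$. If $g=e$, then so can $\cF\cup\cG$.
\end{lemma}

\begin{proof}
Choose five distinct slots, with $a$ over $e$, with $q$ over $g$, and with $b$, $c$, and $p$ over $f$. Let $\Pi$ test $\cF$ using $\alpha=(a\ b\ p)$, and let $\Pi'$ test $\cG$ using $\beta=(q\ c\ b)$. As $\alpha\beta\alpha^{-1}\beta^{-1}=(a\ b\ c)$, the commutator of $\Pi$ and $\Pi'$ tests $\cF\cap\cG$, and it has length at most $4\ell$. Following its inverse by a test for $\cF$ that uses $(a\ b\ c)$ gives a test for $\cF-\cG$ of length at most $5\ell$. If $g=e$, following this by a test for $\cG$ that uses $(a\ b\ c)$ gives a test for $\cF\cup\cG$.
\end{proof}

By a \emph{formula}, we mean, in this section, a Boolean formula in variables $x_g$, for $g\in R$, built from negations and binary conjunctions and disjunctions. A subset $K$ of $R$ \emph{satisfies} a formula if the formula is true when $x_g$ is read as ``$g\in K$''.

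\begin{lemma}
\label{tests}
Let $e,f\in R$, and let $\Phi$ be a formula of depth at most $d$. The family of circuits having a piece that contains $\{e,f\}$ and satisfies $\Phi$ can be tested at $(e,f)$ by a program of length at most $6^dn^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\cK_{e,f}$ be the family of circuits having a piece that contains $\{e,f\}$. We first show that

\begin{sublemma}
\label{connectivitytest}
$\cK_{e,f}$ can be tested at $(e,f)$ by a program of length $n^{O(1)}$.
\end{sublemma}

If $e=f$, a single local gate suffices, so assume that $e\neq f$. Let $\epsilon_1,\dots,\epsilon_m$ be the sequence given by Lemma~\ref{walk}. Let $\Pi_i$ be the concatenation of the programs given by Lemma~\ref{swap} for $\epsilon_1,\dots,\epsilon_i$. Consider the programs
\[
\sigma_i=\Pi_i^{-1}\,(e^1\ e^2)\,\Pi_i\qquad\text{and}\qquad\tau=(f^1\ f^2),
\]
where the two transpositions are local gates. If $e\notin C$, the value of $\sigma_i$ on $C$ is the identity. If $e\in C$, it is $(g^1\ e^2)$, where $g$ is the position after step $i$ of the token that starts at $e$ and moves on $C\cap R$. When $g=f$, the value of $\sigma_i\tau\sigma_i\tau$ is a fixed $3$-cycle on $\{e^2,f^1,f^2\}$. In all other cases, the values of $\sigma_i$ and $\tau$ are self-inverse and commute, so $\sigma_i\tau\sigma_i\tau$ has the identity as its value.

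Thus the family $\cF_i$ of circuits containing $e$ for which the token is at $f$ after step $i$ can be tested at $(e,f)$ by a program of length $O(m)$. By Lemma~\ref{walk}, $\cK_{e,f}=\cF_1\cup\dots\cup\cF_m$. Forming this union along a balanced binary tree, and using Lemma~\ref{boolean}, multiplies the length by at most $6^{\lceil\log_2m\rceil}$. Hence~\ref{connectivitytest} holds.

The lemma now follows from Lemma~\ref{boolean} by induction on $d$. The family for the formula $x_g$ is $\cK_{e,f}\cap\cK_{g,f}$. Negation corresponds to taking the complement within $\cK_{e,f}$, while conjunction and disjunction correspond to intersection and union.
\end{proof}

We now turn a program into a graph. To prove Theorem~\ref{main}, we need only the existence of the cycles in the next proposition. The information about ports is for Section~\ref{hardness}.

\begin{proposition}
\label{wiring}
There is an absolute constant $c$ with the following property. Fix a linear order on $R$ and, for each $e$ in $R$, a formula $\Phi_e$ of depth at most $d$. Let $(S_e:e\in R)$ be disjoint sets, each of size at least $6^dn^{c}$. Then there is a simple graph $L$ on $S(R)$ having a distinguished edge $a_eb_e$, the \emph{port} of $e$, within each $S_e$, such that, for every circuit $C$ of $M$,
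\begin{enumerate}
\item[(i)] $L[S(C\cap R)]$ is a disjoint union of cycles, one for each piece of $C$; and
\item[(ii)] the cycle for a piece $K$ can be directed so that it traverses the ports of the elements of $K$ in increasing order, going from $b_e$ to $a_e$ if $K$ satisfies $\Phi_e$, and from $a_e$ to $b_e$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
We form a program in two stages. In the first stage, for each pair $e<f$, we include a test whose value is $(e^3\ f^1\ f^2)$ when $e$ and $f$ are consecutive members of a piece. Such a test is given by Lemma~\ref{tests}, applied to the conjunction of $x_f$ and the literals $\neg x_g$ for $e<g<f$; this formula has depth $O(\log n)$. In the second stage, for each $e$, we include two tests at $(e,e)$ whose combined value is $(e^2\ e^3)(e^4\ e^5)$ when $e$ lies in a piece satisfying $\Phi_e$, and is the identity otherwise. This is possible because a double transposition is a product of two $3$-cycles. The resulting program $\gamma_1,\dots,\gamma_\ell$ has $1\leq\ell\leq 6^dn^{O(1)}$.

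Let $\mu$ and $\nu$ be the perfect matchings on $\Omega$ given by
\[
\mu=\{e^1e^2,\ e^3e^4,\ e^5e^6:e\in R\}\qquad\text{and}\qquad \nu=\{e^2e^3,\ e^4e^5,\ e^6e^1:e\in R\}.
\]
Let $L$ have vertex set $\Omega\times\{0,1,\dots,\ell\}$. Join $(p,i-1)$ to $(q,i)$ whenever $(p,q)\in\gamma_i$. Add a copy of $\mu$ on $\Omega\times\{0\}$ and a copy of $\nu$ on $\Omega\times\{\ell\}$. Put $a_e=(e^2,\ell)$ and $b_e=(e^3,\ell)$. For a suitable $c$, there are at most $|S_e|$ vertices $(p,i)$ with $p$ over $e$. Subdivide the edge between $(e^1,0)$ and $(e^2,0)$ so that these vertices and the subdividing vertices number exactly $|S_e|$, and identify them with $S_e$.

Let $C$ be a circuit, and let $\pi$ be the value of the program on $C$. In $L[S(C\cap R)]$, the edges that come from gates form disjoint paths covering $\Omega_C\times\{0,\dots,\ell\}$, and the path that starts at $(p,0)$ ends at $(p\pi,\ell)$. Restrict $\mu$ and $\nu$ to $\Omega_C$. Then $L[S(C\cap R)]$ is a subdivision of the graph on $\Omega_C$ formed by $\nu$ and the image of $\mu$ under $\pi$, with no edge of $\nu$ being subdivided.

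The $3$-cycles applied in the first stage are disjoint. The one for $e<f$ replaces the edges $e^3e^4$ and $f^1f^2$ of $\mu$ by $f^1e^4$ and $f^2e^3$. So, after the first stage, the slots over a piece $\{e_1<e_2<\dots<e_s\}$ form the single cycle
\[
(e_1^2\ e_1^3\ \ e_2^2\ e_2^3\ \ \dots\ \ e_s^2\ e_s^3\ \ \ e_s^4\ e_s^5\ e_s^6\ e_s^1\ \ \dots\ \ e_2^4\ e_2^5\ e_2^6\ e_2^1\ \ e_1^4\ e_1^5\ e_1^6\ e_1^1).
\]
Each permutation $(e^2\ e^3)(e^4\ e^5)$ applied in the second stage preserves $\nu$. Its only effect is to interchange $e^2$ with $e^3$, and $e^4$ with $e^5$, in this list. Parts (i) and (ii) follow.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (ii) implies (i) and, by Corollary~\ref{necessity}, (i) implies (iii). Assume that (iii) holds. Apply Proposition~\ref{wiring} with $R=E(M)$ and $\Phi_e=x_e$, so $d=0$. Each circuit $C$ of $M$ has exactly one piece. Hence $S(C)$ induces a cycle in $L$, and these cycles form a consistent ordering of the series extension. Thus (ii) holds.
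\end{proof}

\section{Minors of Orderable Matroids}
\label{minorsection}

We begin this section with a large supply of star-connected matroids.

\begin{lemma}
\label{span}
If the stars of a connected binary matroid $M$ span its cocycle space, then $M$ is star-connected.
\end{lemma}

\begin{proof}
Let $C$ be a circuit, and let $K$ be the vertex set of a component of $\Gamma(M)[C]$. Each star meets $K$ in zero or two elements. Hence $K$ is orthogonal to the cocycle space, so it is a disjoint union of circuits. Therefore $K=C$.
\end{proof}

\begin{theorem}
\label{universal}
Every binary matroid $M$ with $n$ elements is a contraction of an orderable binary matroid $N$ with $n^{O(1)}$ elements. If $M$ is cographic, then $N$ can be chosen to be cographic.
\end{theorem}

\begin{proof}
We may assume that $M$ is connected and $n\geq 2$. Represent $M^*$ by a binary matrix $[I\,|\,A]$. For each column of $A$, written as a sum $b_1+\dots+b_s$ of distinct columns of $I$, adjoin the columns $b_1+\dots+b_j$ with $1<j<s$. This gives a connected binary extension $M_1^*$ of $M^*$ with $O(n^2)$ elements. Each of its fundamental circuits with respect to $I$ is a parallel pair or a sum of triangles. So the cocycle space of $M_1$ is spanned by cocircuits with at most three elements, and these are stars. By Lemma~\ref{span} and Theorem~\ref{main}, $M_1$ has an orderable series extension $N$ with $n^{O(1)}$ elements. Moreover, $M$ is a contraction of $N$.

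If $M=M^*(G)$ for a connected graph $G$, obtain $M_1^*$ instead by adding an edge between every two non-adjacent vertices of $G$. Again the cycle space is spanned by triangles and parallel pairs. Now $M_1$ and its series extensions are cographic.
\end{proof}

The proof of Theorem~\ref{minors} uses the following known results. Part (i) is due to Oxley~\cite[Corollary 12.2.18]{oxley}. Parts (ii) and (iii) are due to Bixby~\cite{bixby} and Seymour~\cite{seymour}; see also~\cite[Chapter 12]{oxley}.

\begin{proposition}
\label{known}
Let $M$ be a connected matroid, and let $p\in E(M)$.
\begin{enumerate}
\item[(i)] If $M$ is $3$-connected and non-binary, with rank and corank at least three, then $M$ has a $\mathcal{W}^3$-, $P_6$-, $Q_6$-, or $U_{3,6}$-minor.
\item[(ii)] If $M$ is non-binary, then it has a $U_{2,4}$-minor using $p$.
\item[(iii)] If $M$ has a $U_{2,4}$- or $M(K_4)$-minor, then it has one of these as a minor using $p$.
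\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{minors}]
The four listed matroids are connected, non-binary, simple, and cosimple, and each has rank at least three. None is a minor of $U_{2,m}$, and none can be created as a minor by a contraction, a series extension, or a parallel extension. Both operations in Theorem~\ref{nonbinary} are composed of such steps. Hence no orderable matroid has one of the four as a minor.

Conversely, let $M$ have none of these minors. We may assume that $M$ is connected and, by Theorem~\ref{universal}, that it is non-binary. By a theorem of Cunningham and Edmonds~\cite[Theorem 8.3.10]{oxley}, $M$ is obtained by $2$-sums, along the edges of a tree, from matroids each of which is $3$-connected, a circuit, or a cocircuit. Each of these is isomorphic to a minor of $M$, and one of them, $U$ say, is $3$-connected and non-binary. Each of $P_6$, $Q_6$, $U_{3,6}$, and $U_{m-2,m}$, for $m\geq 5$, has a $U_{3,5}$-minor. Thus, by Proposition~\ref{known}(i), $U\cong U_{2,m}$ for some $m\geq 4$. The same deduction was made in~\cite{co}.

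Suppose that another vertex of the tree is labelled by a $3$-connected matroid $B$ with at least four elements. Then $B$ has a $U_{2,4}$- or $M(K_4)$-minor. An edge $p$ on the path between $U$ and $B$ expresses $M$ as $M_1\oplus_2M_2$, where $M_1$ and $M_2$ are connected and have minors isomorphic to $U$ and $B$, respectively. By Proposition~\ref{known}(ii) and (iii), $M$ has $U_{2,4}\oplus_2U_{2,4}$ or $U_{2,4}\oplus_2M(K_4)$ as a minor, a contradiction. So all labels other than $U$ are circuits or cocircuits, and $M$ is obtained from $U_{2,m}$ by single-element series and parallel extensions.

Finally, let $M'$ be a minor of a matroid $N'$ that is built as in Theorem~\ref{nonbinary}. A single-element series extension of $M'$ is a minor of a balanced series extension of $N'$. A single-element parallel extension of $M'$ is a minor of a matroid obtained from $N'$ by a parallel-path addition with $|P|=1$. By induction, $M$ is a minor of an orderable matroid.
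\end{proof}

\section{Recognizing Orderable Binary Matroids}
\label{hardness}

In this section, we prove Theorem~\ref{complexity}. The reduction makes all series classes long except one. That class is too short to use all of the stars that meet it, so an ordering must choose among them. The circuits then check this choice. Our first result shows that a good choice yields an ordering. We define pieces as in Section~\ref{characterization}, taking $R=E(M)-z$.

\begin{proposition}
\label{switches}
There is an absolute constant $c'$ with the following property. Let $M$ be a connected binary matroid with $n$ elements. Let $\{z,f_j,g_j\}$, for $1\leq j\leq k$, be $k\geq1$ triads, any two of which meet only in $z$. Suppose that every circuit $C$ of $M$ either
\begin{enumerate}
\item[(i)] has exactly one piece; or
\item[(ii)] avoids $z$ and has exactly two pieces, with $f_j$ and $g_j$ in different pieces for some $j$.
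\end{enumerate}
Then every series extension of $M$ with $|S_z|=k$, and with $|S_e|\geq n^{c'}$ for all $e\neq z$, is orderable.
\end{proposition}

\begin{proof}
Order $R$ so that it begins $f_1<g_1<f_2<g_2<\dots<f_k<g_k$. Let $\Phi_{f_j}$ say of a set $K$ that either $g_j\in K$, or $K$ contains both or neither of $f_i$ and $g_i$ for every $i<j$. For all other $e$, let $\Phi_e=\neg x_e$. These formulas have depth $O(\log n)$, so, for a suitable $c'$, Proposition~\ref{wiring} gives a graph $L$ on $S(R)$.

Let $S_z=\{z_1,\dots,z_k\}$. For each $j$, delete the ports of $f_j$ and $g_j$, add the edges $a_{f_j}b_{g_j}$ and $a_{g_j}b_{f_j}$, and join $z_j$ to the four ends of these edges. We show that, for every circuit $C$ of $M$, the set $S(C)$ induces a cycle in the resulting graph.

If $z\in C$, then $C$ has one piece and contains exactly one of $f_j$ and $g_j$ for each $j$. The cycle for this piece is changed only by subdividing $k$ of its ports by $z_1,\dots,z_k$.

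Now suppose that $z\notin C$. Then $C$ contains both or neither of $f_j$ and $g_j$. When it contains both, their two ports are replaced by the two new edges. We call this the \emph{switch} at $j$. Suppose that $f_j$ and $g_j$ are in the same piece. The directed cycle for that piece contains a segment $b_{f_j},a_{f_j},Q,a_{g_j},b_{g_j}$, where the path $Q$ contains no port. The switch replaces this segment by $b_{f_j},a_{g_j},Q^{-1},a_{f_j},b_{g_j}$. Thus, after all such switches, there is still one cycle for each piece, and the other ports keep their order and directions. This settles case (i).

In case (ii), let $j_1<\dots<j_s$ be the indices $j$ for which $f_j$ and $g_j$ are in different pieces. Each of the two cycles has one port for each of these indices, and traverses these ports in increasing order. Among these $2s$ ports, only that of $f_{j_1}$ is traversed from $b$ to $a$. Delete the $2s$ ports. Let $A_i$ and $B_i$ be the directed paths of the two cycles that run from the port with index $j_i$ to the port with index $j_{i+1}$, where $j_{s+1}=j_1$. For $i\geq 2$, the switch at $j_i$ joins the end of $A_{i-1}$ to the start of $B_i$, and the end of $B_{i-1}$ to the start of $A_i$. These switches produce two directed paths, which begin with $A_1$ and $B_1$. The switch at $j_1$ joins the starts of these two paths to each other, and their ends to each other. The result is a single cycle.
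\end{proof}

Let $\psi$ be a $3$-CNF formula in variables $t_1,\dots,t_r$, each clause having exactly three literals, with repetition allowed. Let $k$ be a positive integer with $2k\leq r$. Call a subset $J$ of $[2k]$ \emph{blocking} if every satisfying assignment of $\psi$ has $t_j=1$ for some $j$ in $J$.

\begin{lemma}
\label{blocking}
Given $\psi$ and $k$, it is $\Sigma_2^p$-hard to decide whether there is a blocking set of size at most $k$.
\end{lemma}

\begin{proof}
Given a Boolean formula $\varphi(x,y)$ with $x=(x_1,\dots,x_k)$, it is $\Sigma_2^p$-complete to decide whether there is an $x$ such that $\varphi(x,y)$ is false for all $y$~\cite{stockmeyer,wrathall}. Using auxiliary variables in the usual way, we can construct $\psi$ in polynomial time so that an assignment to $t_1,\dots,t_{2k}$ extends to a satisfying assignment if and only if either
\begin{enumerate}
\item[(a)] $t_i=t_{k+i}=1$ for some $i$ in $[k]$; or
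\item[(b)] $t_{k+i}=1-t_i$ for all $i$ in $[k]$, and $\varphi(t_1,\dots,t_k,y)$ is true for some $y$.
\end{enumerate}
By (a), a blocking set of size at most $k$ contains exactly one member of each pair $\{i,k+i\}$. Given a set $J$ of this form, let $x_i=0$ if $i\in J$, and let $x_i=1$ otherwise. Then $J$ is blocking if and only if $\varphi(x,y)$ is false for all $y$.
\end{proof}

We shall encode satisfying assignments by functions on the edges of a graph. A \emph{slope} of a simple graph is a function $\eta$ from its oriented edges to $\{-1,0,1\}$ such that reversing an edge negates its value, and the sum $\eta(W)$ along each closed walk $W$ is even. A slope is \emph{flat} if it sums to zero around every triangle, and is \emph{exact} if it sums to zero along every closed walk.

\begin{lemma}
\label{exact}
Let $\eta$ be a slope of a connected simple graph, and let $\cT$ be a set of triangles around which $\eta$ sums to zero. Call two edges linked if they lie in a common member of $\cT$. If every bond is connected under this relation, then $\eta$ is exact.
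\end{lemma}

\begin{proof}
The support of $\eta$ meets every cycle in an even number of edges, so it is a disjoint union of bonds. Let $B$ be one of these bonds, and orient its edges from one side to the other. If two edges of $B$ lie in a member of $\cT$, then the third edge of that triangle is not in the support, so $\eta$ has the same value on the first two. Hence $\eta$ is constant on the oriented bond $B$. A closed walk crosses $B$ equally often in each direction, so $B$ contributes zero to its sum.
\end{proof}

Fix $\psi$ and $k$. We now construct, in turn, four simple graphs $H$, $G_0$, $G_1$, and $G$. Introduce a new variable $t_0$. Associate the linear form $t_j$ with a positive literal $t_j$, and the form $t_0-t_j$ with its negation. Let $\Lambda$ consist of the forms
\[
2t_j-t_0\quad(1\leq j\leq r)\qquad\text{and}\qquad l_1+l_2+l_3-2t_0,
\]
where $(l_1,l_2,l_3)$ ranges over the triples of forms associated with the clauses of $\psi$. Consider the system
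\begin{equation}
\label{system}
|\lambda(t_0,t_1,\dots,t_r)|\leq 1\qquad\text{for all $\lambda$ in $\Lambda$.}
\end{equation}
Its only integer solution with $t_0=0$ is zero. Its integer solutions with $t_0=1$ are precisely the satisfying assignments of $\psi$.

The graph $H$ has two vertices $u$ and $w$, and internally disjoint paths $P_+,P_-,P_1,\dots,P_r$ from $u$ to $w$. For $j\leq 2k$, the path $P_j$ is $u,v_j,w$, and we write $f_j=uv_j$ and $g_j=v_jw$. The other paths have length four. In addition, $H$ has directed $4$-cycles $O$ and $Z_\lambda$, for $\lambda\in\Lambda$, each meeting the rest of the graph only in $u$. Note that $H$ is bipartite. Let $Y$ and $Y_j$ be the closed walks $P_+P_-^{-1}$ and $P_jP_-^{-1}$. For a slope $\eta$ of a graph containing $H$, define integers
\begin{equation}
\label{coordinates}
t_0=\tfrac12\eta(O)\qquad\text{and}\qquad t_j=\tfrac12\eta(Y_j)-\eta(O)\quad(1\leq j\leq r).
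\end{equation}
For each $\lambda$ in $\Lambda$, concatenating a bounded number of copies of $O$, the walks $Y_j$, and their reverses gives a closed walk $W_\lambda$ at $u$ such that $\eta(W_\lambda)=2\lambda(t_0,\dots,t_r)$ for every $\eta$. The \emph{relators} are obtained from the closed walks
\[
YO^{-4}\qquad\text{and}\qquad Z_\lambda W_\lambda^{-2}\quad(\lambda\in\Lambda)
\]
by repeatedly cancelling cyclically consecutive traversals of an edge in opposite directions. The edges of $Y$ or $Z_\lambda$ survive, so each relator has length at least four. A slope sums to zero along all relators if and only if
\begin{equation}
\label{relations}
\eta(Y)=8t_0\qquad\text{and}\qquad\eta(Z_\lambda)=4\lambda(t_0,\dots,t_r)\quad\text{for all $\lambda$ in $\Lambda$.}
\end{equation}

The graph $G_0$ is obtained from $H$ by attaching a triangulated disc along each relator, as follows. Let the relator have vertices $q_1^0,\dots,q_\ell^0$, where subscripts are read modulo $\ell$. For all $i$ and all $s$ in $[\ell]$, add a new vertex $q_i^s$ adjacent to $q_{i+1}^s$, $q_i^{s-1}$, and $q_{i+1}^{s-1}$. Then add a new vertex $q^*$ adjacent to every $q_i^\ell$. Since $H$ has no triangles, $\ell\geq 4$, and $q_i^0\neq q_{i+2}^0$, every triangle of $G_0$ is a face of one of the discs. The vertices $u$ and $w$ are non-adjacent in $G_0$, and their only common neighbors are $v_1,\dots,v_{2k}$.

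The graph $G_1$ has vertex set $V(G_0)\times[3]$. Distinct vertices $(a,i)$ and $(b,i')$ are adjacent if $a=b$ or $ab\in E(G_0)$. We identify $a$ with $(a,1)$, so $G_0$ is a subgraph of $G_1$. Finally, $G$ is obtained from $G_1$ by adding an edge $z$ joining $u$ and $w$. The triangles of $G$ containing $z$ have vertex sets $\{u,w,(v_j,i)\}$ with $j\leq 2k$; we say that such a triangle has \emph{type} $j$. Both $G_1$ and $G$ are $2$-connected, and they can be constructed in polynomial time.

\begin{lemma}
\label{triangles}
For $G'$ in $\{G_1,G\}$, the stars of $M^*(G')$ are the triangles of $G'$.
\end{lemma}

\begin{proof}
The cocircuits of $M^*(G')$ are the cycles of $G'$, and triangles are stars. Given a longer cycle, take four of its vertices and color them alternately red and blue around the cycle. Extend the coloring to $V(G')$ so that every triple $\{a\}\times[3]$ receives both colors. As $G_0$ is connected, both color classes induce connected subgraphs. The edges between them form a bond that meets the cycle in at least four edges.
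\end{proof}

\begin{lemma}
\label{slopes}
The graph $G_1$ has the following properties.
\begin{enumerate}
\item[(i)] Let $\eta$ be a flat slope that is not exact. Then, after possibly being negated, $\eta$ is $1$ on every edge along $Y$, and there is a satisfying assignment $t$ of $\psi$ with $\eta(P_j)=2t_j$ for all $j$.
\item[(ii)] For each satisfying assignment $t$ of $\psi$, there is a flat slope $\eta$ that is $1$ on every edge along $Y$ and has $\eta(P_j)=2t_j$ for all $j$.
\item[(iii)] For each $j$ in $[2k]$, there is a subset $F_j$ of $E(G_1)$ that meets every triangle of $G_1$ in an even number of edges, contains all three edges from $u$ to $\{v_j\}\times[3]$, and contains no other edge from $\{u,w\}$ to $\{v_1,\dots,v_{2k}\}\times[3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed walk of $G_1$ can be moved across triangles into $G_0$, since each edge of $G_0$ gives a clique of $G_1$. It can then be moved into $H$, by pushing each excursion into a disc to the boundary of that disc. Such moves do not change the sum of a function on oriented edges that changes sign under reversal and sums to zero around all triangles. Moreover, $O$, $Y$, the $Y_j$, and the $Z_\lambda$ generate the integer cycle space of $H$.

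For (i), define $t_0,\dots,t_r$ by~\eqref{coordinates}. As $\eta$ is flat, it sums to zero along each relator, so~\eqref{relations} holds. Since $Y$ has eight edges and $Z_\lambda$ has four, $|t_0|\leq 1$ and~\eqref{system} holds. If $t_0=0$, then every $t_j$ is zero. In that case, $\eta$ sums to zero around $O$, $Y$, each $Y_j$, and each $Z_\lambda$, so it is exact, a contradiction. We may therefore assume that $t_0=1$. Then $(t_1,\dots,t_r)$ satisfies $\psi$, and $\eta$ is $1$ along $Y$. Hence $\eta(Y_j)=\eta(P_j)+4$, and~\eqref{coordinates} gives $\eta(P_j)=2t_j$.

For (ii), put $t_0=1$, and first define $\eta$ on $H$. Let it be $1$ along $Y$ and on two edges along $O$. Let it be $t_j$ on two edges along $P_j$, and $\lambda(t_0,\dots,t_r)$ along $Z_\lambda$. Let it be zero elsewhere. This is a slope of $H$ satisfying~\eqref{coordinates} and~\eqref{relations}. So, for each relator $q_1^0,\dots,q_\ell^0$, there are integers $h_1,\dots,h_\ell$ with $h_{i+1}-h_i=\eta(q_i^0q_{i+1}^0)$ for all $i$ modulo $\ell$. We may assume that their maximum is $\ell$, so they are all non-negative. In the disc for this relator, give $q_i^s$ the height $\min\{h_i,\ell-s\}$, and give $q^*$ the height zero. Adjacent vertices of the disc differ in height by at most one. Extend $\eta$ to the disc by taking differences of heights. Then $\eta$ sums to zero around every triangle of $G_0$. Next extend $\eta$ to $G_1$ by giving the edge from $(a,i)$ to $(b,i')$ the value $\eta(ab)$ if $a\neq b$, and zero if $a=b$. The sum around each triangle is still zero. By the first paragraph, all closed walks have even sums. Thus (ii) holds.

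For (iii), start with the function from $E(H)$ to $GF(2)$ that is non-zero only on $f_j$. Each relator uses $f_j$ an even number of times, so heights in $GF(2)$ can be defined around the boundary of each disc. Give the interior vertices arbitrary heights, and extend the function to $G_0$ and then to $G_1$ as in (ii). Its support is the required set.
\end{proof}

Let $M=M^*(G)$, and let $n=|E(G)|$. Let $N$ be the series extension of $M$ in which $|S_z|=k$ and $|S_e|=n^{c'}$ for all $e\neq z$, where $c'$ is an integer as in Proposition~\ref{switches}. Thus $N$ is the bond matroid of the graph obtained from $G$ by replacing each edge $e$ by $|S_e|$ parallel edges. The next two lemmas show that $N$ encodes the problem in Lemma~\ref{blocking}.

\begin{lemma}
\label{forward}
If $N$ is orderable, then there is a blocking set of size at most $k$.
\end{lemma}

\begin{proof}
Let $L$ be the adjacency graph of a consistent ordering of $N$. For each $x$ in $E(N)$, fix stars $D_1(x)$ and $D_2(x)$ as in Lemma~\ref{twostars}. By Lemmas~\ref{seriesstars} and~\ref{triangles}, each of these is a two-element subset of some $S_e$, or corresponds to a triangle of $G$.

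For a triangle $T$ and an edge $e$ of $T$, let $m(T,e)$ count the pairs $(x,i)$ such that $x\in S_e$ and $D_i(x)$ corresponds to $T$. If $f\in T-e$, then $T$ is the only triangle containing $e$ and $f$. So $m(T,e)$ is the number of edges of $L$ between $S_e$ and $S_f$. Hence $m(T,e)=m(T,f)$, and we write $m_T$ for this number. Counting all pairs $(x,i)$ with $x\in S_e$ gives
\begin{equation}
\label{count}
2|S_e|=2|E(L[S_e])|+\sum_{T\ni e}m_T.
\end{equation}
Let $m_j$ be the sum of $m_T$ over the triangles $T$ of type $j$, and let $J=\{j\in[2k]:m_j>0\}$. We show next that

\begin{sublemma}
\label{small}
$|J|\leq k$.
\end{sublemma}

The set $F_j$ in Lemma~\ref{slopes}(iii) meets a triangle of $G$ in an odd number of edges exactly when that triangle has type $j$. Thus, by~\eqref{count},
\[
m_j\equiv\sum_Tm_T|T\cap F_j|=\sum_{e\in F_j}\sum_{T\ni e}m_T\equiv 0\pmod 2.
\]
Taking $e=z$ in~\eqref{count} gives $\sum_jm_j\leq 2k$. Hence~\ref{small} holds.

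Suppose that $J$ is not blocking. Take a satisfying assignment with $t_j=0$ for all $j$ in $J$, and let $\eta$ be the flat slope of $G_1$ given by Lemma~\ref{slopes}(ii). Put $\eta(z)=0$. As $\eta(P_+)$ is even, this gives a slope of $G$. The path $u,(v_j,i),w$ can be moved across triangles of $G_1$ to $P_j$, so $\eta$ sums to $\pm2t_j$ around each triangle of type $j$. Therefore $\eta$ sums to zero around every triangle in $\cT=\{T:m_T>0\}$. For each bond $B$ of $G$, the graph $L[S(B)]$ is connected, so $B$ is connected by the triangles in $\cT$. By Lemma~\ref{exact}, $\eta$ is exact. But $\eta(Y)=8$, a contradiction.
\end{proof}

\begin{lemma}
\label{backward}
If there is a blocking set of size at most $k$, then $N$ is orderable.
\end{lemma}

\begin{proof}
Enlarge the set to a blocking set $J$ of size exactly $k$. We check the hypothesis of Proposition~\ref{switches} for the triads $\{z,f_j,g_j\}$ of $M$ with $j\in J$. By Lemma~\ref{triangles}, the stars of $M$ that avoid $z$ are the triangles of $G_1$.

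Let $C$ be a bond of $G$ with at least two pieces, and orient its edges from one side to the other. For a piece $K$, let $\eta_K$ be $1$ on $K$, be $-1$ on $(C-z)-K$, and be zero on the other edges of $G_1$. A triangle of $G_1$ that meets $C$ does so in two edges of the same piece, and crosses $C$ once in each direction. Hence $\eta_K$ is a flat slope of $G_1$.

\begin{sublemma}
\label{exactpiece}
If $\eta_K$ is exact, then $z\notin C$, and $K\cup z$ is an edge cut of $G$. Moreover, $K$ meets $Y$ and contains exactly one of $f_j$ and $g_j$ for each $j$ in $J$.
\end{sublemma}

For a cycle of $G_1$, the net numbers of crossings that it makes in $K$ and in $(C-z)-K$ sum to zero. By exactness, they are also equal, so both are zero. Thus $K$ meets every cycle of $G_1$ in an even number of edges, and so is an edge cut of $G_1$. Hence $K$ or $K\cup z$ is an edge cut of $G$. As no non-empty proper subset of $C$ is an edge cut, $z\notin C$ and $K\cup z$ is an edge cut. Therefore $K$ meets every path from $u$ to $w$ in $G_1$ in an odd number of edges, and~\ref{exactpiece} follows.

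\begin{sublemma}
\label{inexactpiece}
If $\eta_K$ is not exact, then $z\notin C$, and $K$ contains exactly four edges of $Y$. Moreover, $K$ contains exactly one of $f_j$ and $g_j$ for some $j$ in $J$.
\end{sublemma}

By Lemma~\ref{slopes}(i), $\eta_K$ is a non-zero constant along $Y$. So the vertices of $Y$ alternate between the two sides of $C$, and $K$ contains alternate edges of $Y$. In particular, $u$ and $w$ are on the same side, so $z\notin C$. Since $J$ is blocking, Lemma~\ref{slopes}(i) also gives a $j$ in $J$ with $\eta_K(P_j)=\pm2$. Then $P_j$ crosses $C$ once in each direction, and exactly one of its two edges is in $K$. Thus~\ref{inexactpiece} holds.

In both cases, $z\notin C$ and, for some $j$ in $J$, exactly one of $f_j$ and $g_j$ is in $K$. The other is in $C$, because the triangle $\{z,f_j,g_j\}$ meets $C$ in an even number of edges. It remains to show that $C$ has only two pieces. Suppose that $K_1$, $K_2$, and $K_3$ are distinct pieces. If $\eta_{K_1}$ and $\eta_{K_2}$ are both exact, then $(K_1\cup z)\triangle(K_2\cup z)$ is a non-empty edge cut of $G$ that is properly contained in $C$, a contradiction. By symmetry, at least two of the three slopes are not exact. By~\ref{inexactpiece}, the corresponding two pieces cover $Y$. But the third piece also meets $Y$, a contradiction.
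\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexity}]
A binary matroid is orderable if and only if there exists a simple graph $L$ on its ground set such that, for all sets $C$, if $C$ is a circuit with at least three elements, then $L[C]$ is a cycle. For given $L$ and $C$, this can be checked in polynomial time. So the problem is in $\Sigma_2^p$. A graph whose bond matroid is $N$ can be constructed from $\psi$ and $k$ in polynomial time. The theorem now follows from Lemmas~\ref{blocking}, \ref{forward}, and~\ref{backward}.
\end{proof}

The same construction shows that condition (iii) of Theorem~\ref{main} cannot be replaced by one that is decidable in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

\begin{corollary}
It is {\rm coNP}-hard to decide whether the bond matroid of a graph has an orderable series extension.
\end{corollary}

\begin{proof}
Construct $G_1$ from an arbitrary $3$-CNF formula $\psi$, taking $k=0$. Lemmas~\ref{triangles} and~\ref{slopes} still hold for $G_1$. If $\psi$ is satisfiable, then $G_1$ has a flat slope that is not exact. So, by Lemma~\ref{exact}, $M^*(G_1)$ is not star-connected. If $\psi$ is unsatisfiable, then every flat slope is exact. As in the proof of~\ref{exactpiece}, each component of the subgraph of $\Gamma(M^*(G_1))$ induced by a bond is then an edge cut of $G_1$, so it is the whole bond. By Theorem~\ref{main}, $M^*(G_1)$ has an orderable series extension if and only if $\psi$ is unsatisfiable.
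\end{proof}

\end{document}
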